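\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{Divisibility of linear forms and density of integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given linear forms $F_1,\dots,F_r,G$ in arbitrary position, we determine when the $S$-integral points at which every $F_i$ divides $G$ are potentially dense. This happens exactly when the arrangement can be reduced to $G$ by removing pieces modelled on graphs. For a $3$-connected arrangement it happens exactly when the arrangement is graphic. The density statement is unconditional, and proves the density part of Campana's conjecture for the associated varieties in all dimensions. In all other cases we show that the variety dominates one of log general type, so that degeneracy follows from Vojta's inequality, a proof of which was recently announced by OpenAI. We also give the analogue of the density statement for entire curves.
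\end{abstract}
\subjclass[2020]{11J97, 11G35, 14G05, 14N20, 05B35}
\maketitle

\section{Introduction}

The purpose of this paper is to decide, for a natural class of varieties of arbitrary dimension, which members have a potentially dense set of integral points. Campana \cite{Ca04,Ca11} conjectures that potential density characterizes the \emph{special} varieties. The older proposal that it characterizes the \emph{weakly special} ones (see \cite{HT,BJ}) is incompatible with the $abc$ conjecture \cite{BCJW}. Campana's conjecture has two halves. Degeneracy on non-special varieties is governed by Vojta's inequality, for which a proof has been announced in \cite{OAI}. That inequality produces no points, and density on special varieties is open already for surfaces.

Our varieties come from divisibility problems, whose link with integral points on blow-ups was exploited by Corvaja and Zannier \cite{CZ} in dimension two. Rousseau, Turchet and Wang \cite[Theorem 1.1]{RTW} treated forms $F_1,\dots,F_r,G$ of the same degree in $n+1$ variables and \emph{in general position}. They showed that for $r\ge 2n+1$ the solutions of
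\begin{equation}\label{eq:div}
F_i(x)\mid G(x)\quad\text{in }\OS,\qquad i=1,\dots,r,
\end{equation}
are not Zariski dense. We study \eqref{eq:div} for linear forms, with no hypothesis on their number or position. Putting $u_i=G(x)/F_i(x)$, this amounts to solving an inhomogeneous linear system $\sum_i a_{ji}/u_i=b_j$ in $S$-integers $u_i$. It is the analogue for unit fractions of a system of $S$-unit equations.

An \emph{arrangement} over a field $k$ of characteristic zero is a finite nonempty set of nonzero, pairwise non-proportional linear forms. We write $\langle E\rangle$ for the span of $E$. An arrangement is \emph{graphic} if, after rescaling, its members satisfy the same linear relations as the forms $z_{e^+}-z_{e^-}$, where $e$ runs over the oriented edges of a simple graph and $e^\pm$ are the ends of $e$. The next notion allows a whole arrangement to sit on each edge.

\begin{definition}\label{def:network}
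A \emph{network decomposition} of an arrangement $E$ consists of a finite simple graph $\Gamma$ with at least two edges, arbitrarily oriented, a partition $E=\bigsqcup_e E_e$ into nonempty parts indexed by the edges, and nonzero forms $c_e\in\langle E_e\rangle$, such that
\[
\ker\Big(\bigoplus_e\langle E_e\rangle\longrightarrow\langle E\rangle\Big)=\big\{(\lambda_ec_e)_e:\ \lambda\in H_1(\Gamma,k)\big\}.
\]
We call $E$ \emph{primitive} if it has no network decomposition.
\end{definition}

For example, a partition $E=E_1\sqcup E_2$ with $\langle E_1\rangle\cap\langle E_2\rangle=0$, which we call a \emph{direct sum}, is a network decomposition on a graph with two edges. Every $G\in E$ lies in a largest primitive subset of $E$, the \emph{core} of $(E,G)$. It is found by repeatedly choosing a network decomposition and keeping only the part that contains $G$ (Lemma \ref{lem:core}).

Now let $k$ be a number field, and let $S$ be a finite set of places containing the Archimedean ones. Let $E=\{G,F_1,\dots,F_r\}$ be an arrangement spanning the linear forms in $x_0,\dots,x_n$, with $n\ge1$. We denote by $\Sigma(k,S)$ the set of $x\in\PP^n(k)$ at which no member of $E$ vanishes and $G(x)/F_i(x)\in\OS$ for all $i$. Our first result constructs solutions.

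\begin{theorem}\label{thm:dense}
If the core of $(E,G)$ is $\{G\}$ and $\OS^*$ is infinite, then $\Sigma(k,S)$ is Zariski dense in $\PP^n$.
\end{theorem}

The complete graph gives the following case, with $\binom{n+2}{2}-1$ divisibility conditions in dimension $n=m-2$.

\begin{corollary}\label{cor:complete}
Let $m\ge3$ and suppose that $\OS^*$ is infinite. The tuples $(z_1,\dots,z_m)\in\OS^m$ such that every difference $z_i-z_j$, $i\neq j$, divides $z_1-z_2$ are Zariski dense in $\mathbb A^m$.
\end{corollary}
\begin{proof}
The forms $z_i-z_j$, $i<j$, have a network decomposition into singletons. Apply Theorem \ref{thm:dense}, then rescale and translate the solutions by $S$-integers.
\end{proof}

The solutions of \eqref{eq:div} are integral points on the affine variety $U=U(E,G)$, the closure in $\mathbb A^r$ of the image of $x\mapsto(G(x)/F_i(x))_i$. It is birational to $\PP^n$, and is an affine chart of the reciprocal plane of \cite{PS}. Birational properties of $U$ always refer to a resolution of singularities. Our second result shows that Theorem \ref{thm:dense} stops where the geometry says it should.

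\begin{theorem}\label{thm:gt}
The variety $U(E,G)$ is of log general type if and only if $E$ is primitive.
\end{theorem}

Together, the two theorems prove the density half of Campana's conjecture for all these varieties. No extension of the ground field is needed.

\begin{corollary}\label{cor:campana}
If $U(E,G)$ is special, or only weakly special, then $\Sigma(k,S)$ is Zariski dense whenever $\OS^*$ is infinite.
\end{corollary}
\begin{proof}
Let $E_0$ be the core. Forgetting coordinates gives a dominant morphism $U(E,G)\to U(E_0,G)$. A special or weakly special variety has no dominant morphism to a variety of log general type and positive dimension. So $E_0=\{G\}$ by Theorem \ref{thm:gt}, and Theorem \ref{thm:dense} applies.
\end{proof}

These special varieties can be far from log Fano or log Calabi--Yau. Those of Corollary \ref{cor:complete} have dimension $n$ and log Kodaira dimension $n-1$ (Remark \ref{rem:kappa}).

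All the results so far are unconditional. The converse of Theorem \ref{thm:dense} uses Vojta's inequality, stated below as Theorem \ref{thm:vojta}. We take it from the announcement \cite{OAI} as a black box, and we flag the statements that depend on it.

\begin{theorem}\label{thm:main}
Assume Theorem \ref{thm:vojta}. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The core of $(E,G)$ is $\{G\}$.
\item[{\rm(ii)}] The set $\Sigma(k,S)$ is Zariski dense for every $S$ such that $\OS^*$ is infinite.
\item[{\rm(iii)}] The set $\Sigma(k',S')$ is Zariski dense for some number field $k'\supset k$ and some $S'$.
\end{enumerate}
\end{theorem}

Recall that $E$ is \emph{connected} if it is not a direct sum. It is \emph{$3$-connected} if, in addition, there is no partition $E=E_1\sqcup E_2$ with $\#E_1,\#E_2\ge2$ and $\dim(\langle E_1\rangle\cap\langle E_2\rangle)=1$.

\begin{corollary}\label{cor:3conn}
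Assume Theorem \ref{thm:vojta}. If $E$ is $3$-connected, then the solutions of \eqref{eq:div} are potentially dense if and only if $E$ is graphic.
\end{corollary}

For forms in general position the dividing line falls between $r=n+1$ and $r=n+2$. In that case degeneracy is an immediate consequence of Vojta's inequality; the content of Theorem \ref{thm:main} lies in the special positions. For instance, consider the $3\times3$ matrices over $\OS$ with zero row and column sums. In contrast with Corollary \ref{cor:complete}, those in which every entry divides the first one are never Zariski dense. We do not treat forms of higher degree, for which the corresponding density statement would include the potential density of rational points on Fano hypersurfaces.

\medskip
\paragraph{\texttt{Ideas of the proof}}
For Theorem \ref{thm:dense}, a M\"obius transformation turns the case of a complete graph into the search for units $w_i$ with $w_i-w_j\mid w_i-1$. We build them one at a time. This is a multiplicative version of the familiar inductive construction of integers with $a_i-a_j\mid a_i$, configurations which appear in Heath-Brown's work \cite{HB}. The construction can absorb an arbitrary modulus, and this lets us pass through any network without enlarging $S$.

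For Theorem \ref{thm:gt} we use an explicit space of logarithmic forms on $U$. It is modelled on the canonical forms of the bounded regions of a real arrangement \cite{ABL}, and on the $\beta$nbc bases of \cite{FT}. We show that these forms continue to define a generically finite map along $3$-connected extensions and $2$-sums. The theorems of Tutte and Seymour on matroids then reduce the problem to three arrangements: four points on a line, and the spaces of flows on $K_{3,3}$ and on $K_5$.

In Section \ref{sec:heights} we relate \eqref{eq:div} to integral points and state Vojta's inequality. Section \ref{sec:networks} contains the basic properties of networks, and in Section \ref{sec:dense} we prove Theorem \ref{thm:dense}. The logarithmic forms are constructed in Section \ref{sec:forms}. In Section \ref{sec:gt} we prove Theorems \ref{thm:gt} and \ref{thm:main}. Section \ref{sec:analytic} deals with entire curves.

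\section{Heights and integral points}\label{sec:heights}

Let $\overline U$ be the closure of $U$ in $\PP^r$, and let $H_\infty$ be the hyperplane at infinity. Fix a birational morphism $\pi:X\to\overline U$, with $X$ smooth and projective, such that the reduced divisor $D=\pi^{-1}(H_\infty)$ has simple normal crossings. Then $U$ is of log general type exactly when $K_X+D$ is big. The functions $G/F_i$ are regular on $X\setminus D$.

We write $h_L$ for a Weil height, $N_S(D,\cdot)$ for the counting function of $D$ outside $S$, and $N_S^{(1)}(D,\cdot)$ for its truncation at level one. The following is the case of rational points of \cite[Conjecture 2.3]{Vo}. It is part of \cite[Theorem A]{OAI}, which we quote from \cite[Theorem 2.2]{JOP}.

\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Let $X$ be a smooth projective variety over a number field $k$, let $D$ be a reduced normal crossings divisor, let $L$ be a big divisor, and let $S$ be a finite set of places containing the Archimedean ones. For every $\epsilon>0$ there is a proper closed subset $Z\subset X$, containing $D$, such that
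\[
h_{K_X+D}(P)\le N^{(1)}_S(D,P)+\epsilon h_L(P)+O(1)\qquad\text{for all }P\in X(k)\setminus Z.
\]
\end{theorem}

It enters only through the next lemma.

\begin{lemma}\label{lem:degenerate}
Assume Theorem \ref{thm:vojta}. If $U$ is of log general type, then no set $\Sigma(k',S')$ is Zariski dense.
\end{lemma}
\begin{proof}
Outside a proper closed subset, a point of $\Sigma(k',S')$ corresponds to a point $P\in X(k')$ with $\pi(P)\in\mathcal O_{S'}^r$. Since $D\le\pi^*H_\infty$, we have $N^{(1)}_{S'}(D,P)\le N_{S'}(\pi^*H_\infty,P)+O(1)=O(1)$. Apply Theorem \ref{thm:vojta} over $k'$, with $L=K_X+D$ and $\epsilon=1/2$. It shows that $h_{K_X+D}(P)$ is bounded outside a proper closed subset. A multiple of a big divisor is linearly equivalent to the sum of an ample and an effective divisor, so we conclude by Northcott's theorem.
\end{proof}

\section{Networks and some basic propositions}\label{sec:networks}

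In this section $k$ is any field of characteristic zero.

\begin{lemma}\label{lem:core}
Given a network decomposition of $E$, every primitive subset of $E$ lies in a single part. Consequently each $G\in E$ lies in a largest primitive subset, which is reached by repeatedly replacing $E$ with the part containing $G$ in any network decomposition.
\end{lemma}
\begin{proof}
Let $A\subset E$ meet at least two parts. Put $A_e=A\cap E_e$, and let $\Gamma'$ be the subgraph formed by the edges with $A_e\ne\emptyset$. A relation among the spaces $\langle A_e\rangle$ has the form $(\lambda_ec_e)$ with $\lambda\in H_1(\Gamma',k)$. Suppose that $c_e\notin\langle A_e\rangle$ for some edge $e$ of $\Gamma'$. Then $\lambda_e=0$ in every such relation, so $A$ is the direct sum of $A_e$ and its complement. Otherwise every $\lambda\in H_1(\Gamma',k)$ gives a relation, and the $A_e$ form a network decomposition on $\Gamma'$. In either case $A$ is not primitive.

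The process in the statement ends with a primitive set containing $G$. By the first assertion, that set contains every primitive subset that contains $G$.
\end{proof}

A network decomposition provides coordinates. Let $e_0$ be the edge with $G\in E_{e_0}$. A vector $(t_e)_e$ is orthogonal to $H_1(\Gamma,k)$ exactly when $t_e=z_{e^+}-z_{e^-}$ for some function $z$ on the vertices. Dualizing Definition \ref{def:network} therefore gives
\begin{equation}\label{eq:dual}
\langle E\rangle^*=\Big\{(y_e)\in\bigoplus_e\langle E_e\rangle^*:\ \text{there is $z$ with } c_e(y_e)=z_{e^+}-z_{e^-}\text{ for all }e\Big\}.
\end{equation}
Let $Y_{e_0}\subset\langle E_{e_0}\rangle^*$ be the affine hyperplane $G=1$. For $e\ne e_0$, let $Y_e\subset\langle E_e\rangle^*$ be the affine hyperplane $c_e=1$. We set $z_{e_0^+}=1$ and $z_{e_0^-}=0$, and we call $z_1,\dots,z_m$ the values of $z$ at the other vertices. By \eqref{eq:dual} there is a morphism
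\[
\Theta:\prod_eY_e\times\mathbb A^m\longrightarrow\{G=1\}\subset\langle E\rangle^*
\]
whose component at $e_0$ is $y_{e_0}$, and whose component at $e\ne e_0$ is $c_{e_0}(y_{e_0})(z_{e^+}-z_{e^-})y_e$. It is dominant, because its image contains every point of $\{G=1\}$ at which no $c_e$ vanishes. For $e\ne e_0$ and $F\in E_e$ we have
\begin{equation}\label{eq:theta}
\frac1{F(\Theta(y,z))}=\frac1{c_{e_0}(y_{e_0})F(y_e)}\cdot\frac1{z_{e^+}-z_{e^-}}.
\end{equation}
Since $\Gamma$ is simple, the last factor is, up to sign, one of $1/z_i$, $1/(z_i-1)$, $1/(z_i-z_j)$. Under the substitution $z_i=1/(1-w_i)$ these become
\begin{equation}\label{eq:moebius}
\frac1{z_i}=1-w_i,\qquad\frac1{z_i-1}=\frac{1-w_i}{w_i},\qquad\frac1{z_i-z_j}=\frac{(1-w_i)(1-w_j)}{w_i-w_j}.
\end{equation}

This already gives one direction of Theorem \ref{thm:gt}.

\begin{proposition}\label{prop:notgt}
If $E$ has a network decomposition, then $U(E,G)$ is not of log general type.
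\end{proposition}
\begin{proof}
Fix a general point $(y,w)$ and replace $w$ by $tw$. The forms in $E_{e_0}$ stay constant. By \eqref{eq:theta} and \eqref{eq:moebius}, the reciprocals of the other forms are nonconstant Laurent polynomials in $t$. So a general point of $U$ lies on a nonconstant image of $\mathbb G_m$. These curves lift to $X\setminus D$, which is proper over $U$. The general member $C$ of a covering family of such curves satisfies $(K_X+D)\cdot C\le0$, and hence $K_X+D$ is not big.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Throughout this section $\OS^*$ is infinite. We use the following elementary fact twice. A subset of a product $Y\times Y'$ of varieties is Zariski dense if its fibres over a dense subset of $Y$ are dense in $Y'$.

\begin{lemma}\label{lem:units}
Let $q\in\OS$ be nonzero. For $m\ge0$, let $\mathcal W_m(q)$ be the set of $(w_1,\dots,w_m)\in(\OS^*)^m$ such that $1,w_1,\dots,w_m$ are distinct and
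\[
q\mid w_i-1\quad\text{for all }i,\qquad w_i-w_j\mid w_i-1\quad\text{for all }i\ne j.
\]
Then $\mathcal W_m(q)$ is Zariski dense in $\mathbb G_m^m$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $w\in\mathcal W_m(q)$ and put $Q=q\prod_i(w_i-1)$. Since $\OS/Q\OS$ is finite, there are infinitely many units $t\equiv1\pmod Q$. We claim that
\[
(t,tw_1,\dots,tw_m)\in\mathcal W_{m+1}(q)
\]
for all but finitely many of them. The entries are distinct, and for all but finitely many $t$ they differ from $1$. They are all congruent to $1$ modulo $q$. Next, $w_i-1$ divides $t-1$, and hence it divides $tw_i-1=t(w_i-1)+(t-1)$. Therefore $tw_i-t=t(w_i-1)$ divides both $t-1$ and $tw_i-1$. Finally $tw_i-tw_j$ divides $w_i-1$, and hence it divides $tw_i-1$. This proves the claim. The lemma follows, since $(t,w)\mapsto(t,tw)$ is an automorphism of $\mathbb G_m^{m+1}$.
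\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For $G\in E'\subset E$, let $\Sigma(E')$ be the set of $x\in\langle E'\rangle^*$ such that $G(x)=1$, and $F(x)\neq0$ and $1/F(x)\in\OS$ for all $F\in E'$. We must show that $\Sigma(E)$ is dense in $\{G=1\}$. This is trivial for $E=\{G\}$. By Lemma \ref{lem:core} and induction on $\#E$, we may assume that $E$ has a network decomposition with $G\in E_{e_0}$ and with $\Sigma(E_{e_0})$ dense in $Y_{e_0}$.

Consider the points $y\in\prod_eY_e(k)$ such that $y_{e_0}\in\Sigma(E_{e_0})$ and the numbers
\[
\gamma_F=c_{e_0}(y_{e_0})F(y_e)\qquad(e\ne e_0,\ F\in E_e)
\]
are all nonzero. They are dense in $\prod_eY_e$. Fix one of them, and choose a nonzero $q\in\OS$ with $q/\gamma_F\in\OS$ for all these $F$. Let $w\in\mathcal W_m(q)$ and $z_i=1/(1-w_i)$. All three expressions in \eqref{eq:moebius} then lie in $q\OS$. By \eqref{eq:theta} we get $\Theta(y,z)\in\Sigma(E)$. The points $z$ so obtained are dense in $\mathbb A^m$ by Lemma \ref{lem:units}. Thus $\Theta^{-1}(\Sigma(E))$ is dense, and we conclude because $\Theta$ is dominant.
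\end{proof}

\section{Logarithmic forms}\label{sec:forms}

In this section $k$ is any field of characteristic zero. We put $W=\langle E\rangle$ and $\rho=\dim W$, so that $\rho=n+1$ in the notation of the introduction.

\subsection{The space $\B(E)$}
For a nonzero subspace $A\subset W$, let $\ord_A$ be the order of vanishing along the common zero locus of $A$. It is a valuation on the fraction field of $\operatorname{Sym}W$. A nonzero linear form has order $1$ if it lies in $A$ and order $0$ otherwise, and a nonzero polynomial has order at most its degree.

\begin{definition}
Let $\B(E)$ be the vector space of homogeneous rational functions $\varphi$ of degree $-\rho-1$ on $W^*$ that have poles only along the hyperplanes $F=0$, $F\in E$, and satisfy
\[
\ord_A\varphi\ge-\dim A\qquad\text{for every subspace }0\ne A\subsetneq W.
\]
\end{definition}

Thus $\B(\{G\})=kG^{-2}$, and for $\rho\ge2$ all poles are simple. The definition does not single out any member of $E$, and this symmetry is essential below. We now describe generators that do depend on such a choice.

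An \emph{ear sequence rooted at $G\in E$} is a sequence $P_1,\dots,P_s$ of subsets of $E$, each with at least two elements, with the following properties. Put $W_0=kG$ and $W_j=W_{j-1}+\langle P_j\rangle$. We require that $W_s=W$. We also require that modulo $W_{j-1}$ the members of $P_j$ satisfy a unique linear relation up to a scalar, and that all its coefficients are nonzero. We write this relation as
\[
\sum_{F\in P_j}\alpha_FF=c_j\in W_{j-1}.
\]
The associated \emph{ear function}, which may be zero, is
\begin{equation}\label{eq:ear}
\varphi=\frac1{G^2}\prod_{j=1}^s\frac{c_j}{\prod_{F\in P_j}F}.
\end{equation}
For example, if $C\subset E$ is a minimal dependent set that spans $W$, then $1/\prod_{F\in C}F$ is an ear function rooted at any member of $C$.

\begin{lemma}\label{lem:ear}
Every ear function belongs to $\B(E)$.
\end{lemma}
\begin{proof}
We may assume that $\varphi\neq 0$. Its degree is $-\rho-1$, because $\dim W_j/W_{j-1}=\#P_j-1$. Fix $0\ne A\subsetneq W$. Put $a_j=\dim(A\cap W_j)$, and let $\varepsilon_j$ be $1$ if $W_j\subset A$ and $0$ otherwise. Let $\varphi_j$ be the expression \eqref{eq:ear} with only the first $j$ factors of the product. We show that $\ord_A\varphi_j\ge-a_j-\varepsilon_j$, which for $j=s$ is the assertion.

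The case $j=0$ is clear. If $P_j\subset A$, then $c_j\in A$ and $\varepsilon_j=\varepsilon_{j-1}$, and the $j$-th factor has order $1-\#P_j=-(a_j-a_{j-1})$. If $P_j\not\subset A$, then $\varepsilon_j=0$. The members of $P_j\cap A$ are then independent modulo $W_{j-1}$, so there are at most $a_j-a_{j-1}$ of them, while $\ord_Ac_j\ge\varepsilon_{j-1}$. In both cases the inequality passes from $j-1$ to $j$.
\end{proof}

For $\rho\ge2$ and $F\in E$, let $E/F$ be the arrangement formed by the images of $E\setminus F$ in $W/kF$, keeping one form from each proportionality class. If $\varphi\in\B(E)$, we write $\res_F\varphi$ for the restriction of $F\varphi$ to the hyperplane $F=0$.

\begin{lemma}\label{lem:exact}
Let $\rho\ge2$ and $F,G\in E$.
\begin{enumerate}
\item[{\rm(i)}] If $E\setminus F$ does not span $W$, then $\B(E)=0$.
\item[{\rm(ii)}] If $E\setminus F$ spans $W$, there is an exact sequence
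\[
0\longrightarrow\B(E\setminus F)\longrightarrow\B(E)\xrightarrow{\ \res_F\ }\B(E/F)\longrightarrow0.
\]
\item[{\rm(iii)}] The space $\B(E)$ is spanned by the ear functions rooted at $G$.
\item[{\rm(iv)}] If $E$ is connected, then $\B(E)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write a nonzero $\varphi\in\B(E)$ as $P/(FQ)$, where $P$ is a polynomial and $Q$ is the product of the forms in $E\setminus F$.

(i) The subspace $A=\langle E\setminus F\rangle$ has dimension $\rho-1$ and does not contain $F$. Then $\ord_A\varphi\le\deg P-\deg Q=-\rho$, which is a contradiction.

(ii) and (iii). Suppose that $E\setminus F$ spans $W$. Let $kF\subsetneq A\subsetneq W$. When we restrict to $F=0$ and replace $\ord_A$ by $\ord_{A/kF}$, the order of $Q$ is unchanged and that of $P$ does not decrease. So $\ord_{A/kF}(\res_F\varphi)\ge1-\dim A$, and $\res_F\varphi\in\B(E/F)$. By definition the kernel of $\res_F$ is $\B(E\setminus F)$.

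We claim that for $G\ne F$, every ear function of $E/F$ rooted at the image of $G$ is, up to a scalar, the residue of an ear function of $E$ rooted at $G$. Lift the ears to subsets $P_1,\dots,P_s$ of $E\setminus F$, and define $W_j\subset W$ as before. Then $W_s+kF=W$. If $F\notin W_j$, then $W_j$ injects into $W/kF$. If $F\in W_{j-1}$, then the relations modulo $W_{j-1}$ are the same in $W$ and in $W/kF$. In these two cases $P_j$ is an ear in $E$, and its factor in \eqref{eq:ear} restricts to the given one. It remains to account for $F$.

Suppose first that $F\in W_j\setminus W_{j-1}$ for some $j$. The relations among $P_j\cup\{F\}$ modulo $W_{j-1}$ inject into the relations among $P_j$ modulo $W_{j-1}+kF$, and one of them involves $F$. So $P_j\cup\{F\}$ is an ear. Its factor, multiplied by $F$, restricts to the given factor.

Suppose instead that $F\notin W_s$. Choose $F'\in E\setminus F$ outside $W_s$, and append the ear $\{F,F'\}$, with relation $F'+\beta F\in W_s$. Its factor, multiplied by $F$, restricts to $1$. This proves the claim.

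Now (iii) follows by induction on $\#E$; note that it also holds for $\rho=1$, with the empty sequence. Indeed, take any $F\ne G$. Either $\B(E)=0$ by (i), or the claim and the induction hypothesis for $E/F$ and $E\setminus F$ give the result. Surjectivity in (ii) follows from the claim and from (iii) for $E/F$.

(iv) We construct an ear sequence with all $c_j\ne0$. Suppose that $W_{j-1}\ne W$, and let $E'=E\setminus W_{j-1}$. The relations among the members of $E'$ modulo $W_{j-1}$ are spanned by those of minimal support, and each such support is an admissible ear. If all these ears had $c_j=0$, then $\langle E'\rangle\cap W_{j-1}=0$, and $E$ would be a direct sum. So the sequence can be continued until $W_s=W$.
\end{proof}

\subsection{Extension to $X$}
We identify the function field of $X$ with that of the affine space $\{G=1\}$, and regard the members of $E$ and of $\B(E)$ as functions on it. Let $dx$ be a translation invariant volume form on this space.

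\begin{proposition}\label{prop:forms}
Let $\rho\ge2$. For every $\varphi\in\B(E)$, the form $\varphi\,dx$ belongs to $H^0(X,K_X+D)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:exact}(iii) we may assume that $\varphi$ is a nonzero ear function rooted at $G$. Choose any $H_j\in P_j$ and put
\[
\eta_j=\bigwedge_{F\in P_j\setminus H_j}\dlog(F/H_j),\qquad\omega=\eta_1\wedge\dots\wedge\eta_s.
\]
Modulo the differentials of the elements of $W_{j-1}$ we have $\sum_{F\in P_j}\alpha_F\,dF=0$. Eliminating $dH_j$, we find modulo these differentials that
\[
\eta_j\equiv\Big(1+\sum_{F\ne H_j}\frac{\alpha_FF}{\alpha_{H_j}H_j}\Big)\bigwedge_{F\ne H_j}\frac{dF}F=\frac{c_j}{\alpha_{H_j}\prod_{F\in P_j}F}\bigwedge_{F\ne H_j}dF.
\]
The functions $F\in P_i\setminus H_i$ with $i\le j$ give a basis of $W_j/kG$. By induction on $j$, it follows that $\omega$ is a nonzero constant multiple of $\varphi\,dx$, whatever the choice of the $H_j$.

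A wedge product of logarithmic differentials has at most a simple pole along any prime divisor of $X$. It remains to show that $\omega$ is regular along a prime divisor not contained in $D$. Let $v$ be its valuation. Then $v(F)\le0$ for all $F\in E$, since the functions $1/F$ are regular on $X\setminus D$.

If $v$ vanishes on all members of all the $P_j$, then $\omega$ is regular. Otherwise let $j$ be the first index for which some member of $P_j$ has negative valuation, and choose $H_j\in P_j$ of least valuation. The space $W_{j-1}$ is spanned by functions of valuation zero, so $v(c_j)\ge0$. Put $y_F=F/H_j$. Then $v(y_F)\ge0$, and
\[
\sigma=\frac{c_j}{H_j}=\alpha_{H_j}+\sum_{F\in P_j\setminus H_j}\alpha_Fy_F
\]
has positive valuation. Hence $v(y_{F'})=0$ for some $F'\in P_j\setminus H_j$. From $d\sigma=\sum\alpha_Fy_F\dlog y_F$ we obtain
\[
\eta_j=\pm\frac{\sigma}{\alpha_{F'}y_{F'}}\;\dlog\sigma\wedge\bigwedge_{F\in P_j\setminus\{H_j,F'\}}\dlog y_F.
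\]
So $\omega$ is a wedge product of logarithmic differentials times a function of positive valuation, and it is regular along the divisor.
\end{proof}

\begin{definition}
An arrangement $E$ is \emph{full} if $\B(E)\ne0$ and the ratios of nonzero elements of $\B(E)$ generate a field of transcendence degree $\rho-1$ over $k$.
\end{definition}

By Proposition \ref{prop:forms}, if $E$ is full and $\rho\ge2$, then $U(E,G)$ is of log general type for every $G\in E$.

\begin{remark}\label{rem:kappa}
Let $E$ be the graphic arrangement of the complete graph on $n+2\ge4$ vertices. Each Hamiltonian cycle $C$ gives an element $1/\prod_{F\in C}F$ of $\B(E)$. Reversing a segment of $C$ multiplies this element by a cross-ratio of four of the $z_i$, up to sign, and all cross-ratios occur. They generate a field of transcendence degree $n-1$. With Proposition \ref{prop:notgt}, this shows that $U$ has log Kodaira dimension exactly $n-1$.
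\end{remark}

\section{Proof of Theorem \ref{thm:gt} and Theorem \ref{thm:main}}\label{sec:gt}

\subsection{Key lemmas}
We first give three ways of producing full arrangements. The notation $E\cup c$ means that $c$ is adjoined to $E$, unless $E$ already contains a multiple of $c$.

\begin{lemma}\label{lem:operations}
An arrangement $E$ with $\rho\ge2$ is full in each of the following cases.
\begin{enumerate}
\item[{\rm(i)}] For some $F\in E$, the arrangement $E\setminus F$ spans $W$ and is full.
\item[{\rm(ii)}] For some $F\in E$, the arrangement $E\setminus F$ spans $W$ and is connected, and $E/F$ is full.
\item[{\rm(iii)}] We have $E=E_1\sqcup E_2$ with $\#E_1,\#E_2\ge2$ and $\langle E_1\rangle\cap\langle E_2\rangle=kc\ne0$, and both $E_1\cup c$ and $E_2\cup c$ are full.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from $\B(E\setminus F)\subset\B(E)$.

(ii) By Lemma \ref{lem:exact}(ii) there are $\varphi_0,\dots,\varphi_{\rho-2}\in\B(E)$, with nonzero residues along $F$, such that the functions $t_i=\varphi_i/\varphi_0$, $1\le i\le\rho-2$, have algebraically independent restrictions to $F=0$. By Lemma \ref{lem:exact}(iv) there is a nonzero $\psi\in\B(E\setminus F)$. The function $\tau=\psi/\varphi_0$ vanishes on $F=0$. Suppose that $\tau$ and the $t_i$ satisfy a nontrivial polynomial relation. Dividing by the largest possible power of $\tau$ and restricting to $F=0$ gives a nontrivial relation among the restrictions of the $t_i$, which is absurd. So we have $\rho-1$ algebraically independent ratios.

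(iii) Put $\rho_i=\dim\langle E_i\rangle\ge2$, so that $\rho_1+\rho_2=\rho+1$. Ear sequences of $E_1\cup c$ and $E_2\cup c$ rooted at $c$ concatenate to an ear sequence of $E\cup c$ rooted at $c$. By Lemma \ref{lem:ear} and Lemma \ref{lem:exact}(iii), it follows that $c^2\varphi_1\varphi_2\in\B(E\cup c)$ for all $\varphi_i\in\B(E_i\cup c)$. This product has no pole along $c=0$, so it lies in $\B(E)$. Thus the ratios of elements of $\B(E)$ include those of each $\B(E_i\cup c)$. By hypothesis, every $F/c$ with $F\in E$ is then algebraic over the field that these ratios generate.
\end{proof}

Next we treat the three basic arrangements. Their matroids are $U_{2,4}$, $M^*(K_{3,3})$ and $M^*(K_5)$ respectively.

\begin{lemma}\label{lem:base}
The following arrangements are full.
\begin{enumerate}
\item[{\rm(i)}] Four pairwise non-proportional forms in two variables.
\item[{\rm(ii)}] The nine entries $x_{ij}$, on the space of $3\times3$ matrices with zero row and column sums.
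\item[{\rm(iii)}] The ten entries $x_{ij}$, $i<j$, on the space of antisymmetric $5\times5$ matrices with zero row sums.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functions $1/(F_1F_2F_3)$ and $1/(F_1F_2F_4)$ lie in $\B(E)$, and their ratio is not constant.

In the other two cases, let $\Pi$ be the product of all the forms of the arrangement.

(ii) The four entries outside row $i$ and column $j$ form a basis of $W$, and their sum is $x_{ij}$. So these five forms are a minimal dependent set spanning $W$. Hence $m_{ij}/\Pi\in\B(E)$, where
\[
m_{ij}=x_{ij}^{-2}\prod_{l}x_{il}\prod_{l}x_{lj}.
\]
The exponent matrix of these nine monomials is the operator $(a_{ij})\mapsto(\sum_la_{il}+\sum_la_{lj}-2a_{ij})$ on $\mathbb Q^3\otimes\mathbb Q^3$. Its eigenvalues are $4$, $1$ and $-2$, so it is invertible. Since all the $m_{ij}$ have degree $4$, some power of each $x_{ij}/x_{11}$ is a Laurent monomial of total degree zero in them. So $E$ is full.

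(iii) Here $\rho=6$. Let $a,b,c,d,e$ be the five indices in any order. The six forms $x_{ij}$ with $i\in\{d,e\}$ and $j\in\{a,b,c\}$ satisfy only one relation, namely that their sum is zero. We use one of them as the root and the other five as the first ear. Their common zero locus is the line of flows around the triangle $abc$, on which $x_{ab}=x_{bc}$ is not identically zero. So $\{x_{ab},x_{bc}\}$ is a second ear, with $c_2=x_{ab}-x_{bc}$. Hence $Q_{abc}/\Pi\in\B(E)$, where
\[
Q_{abc}=x_{de}\,x_{ca}\,(x_{ab}-x_{bc})
\]
is defined up to sign.

Take the indices in $\mathbb Z/5\mathbb Z$. Let $\Lambda$ be the plane of matrices with $x_{i,i+1}=p$ and $x_{i,i+2}=q$ for all $i$; these have zero row sums. On $\Lambda$ we have
\[
Q_{120}=\pm p^2(p+q),\qquad Q_{240}=\pm q^2(q-p).
\]
Let $x$ be a general point of $\Lambda$, and let $\xi$ be a tangent vector to $W^*$ at $x$ that is killed by the differentials of all the ratios $Q_{abc}/Q_{120}$. The cubic $Q_{i,i+1,i+2}$ vanishes at $x$, and its differential there is a nonzero multiple of $dx_{i,i+1}-dx_{i+1,i+2}$. So $\xi_{i,i+1}$ is independent of $i$. In the same way, the cubics $Q_{i,i+2,i+4}$ show that $\xi_{i,i+2}$ is independent of $i$. Thus $\xi$ is tangent to $\Lambda$. On $\Lambda$ the ratio $Q_{240}/Q_{120}$ is a nonconstant function of $p/q$, so $\xi$ is proportional to $x$. The differentials of the ratios therefore span a space of dimension $5$, and $E$ is full.
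\end{proof}

\subsection{Three-connected arrangements}
We use the following facts on matroids, for which we refer to \cite[Chapters 6, 8, 10 and 12]{Ox}. Deleting or contracting $F$ in the matroid of $E$ corresponds to passing to $E\setminus F$ or, up to simplification, to $E/F$.

\begin{enumerate}
\item[(M1)] Any two representations of a binary matroid over a given field differ by a linear isomorphism and a rescaling of the vectors. This applies to graphic matroids and their duals. In particular, an arrangement is graphic if and only if its matroid is.
\item[(M2)] (Tutte \cite{Tu}.) A matroid is graphic if and only if it has no minor isomorphic to $U_{2,4}$, the Fano matroid, the dual of the Fano matroid, $M^*(K_{3,3})$ or $M^*(K_5)$. The Fano matroid and its dual are representable only in characteristic $2$. The matroids $M^*(K_{3,3})$ and $M^*(K_5)$ are $3$-connected, and are neither wheels nor whirls.
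\item[(M3)] (Seymour's splitter theorem \cite{Se}.) Let $N$ be a $3$-connected minor, with at least four elements, of a $3$-connected matroid $M$. Suppose that $N$ is not a wheel, and that if $N$ is a whirl then $M$ has no larger whirl as a minor. Then there are $3$-connected matroids $M_0\cong N,M_1,\dots,M_l=M$, each obtained from the next by deleting or contracting one element.
\item[(M4)] A $3$-connected matroid with at least four elements is simple, and deleting any one element leaves a connected matroid of the same rank.
\item[(M5)] Whirls are $3$-connected, and the whirl of rank $2$ is $U_{2,4}$. Contracting a rim element in the whirl of rank $m\ge3$ and simplifying gives the whirl of rank $m-1$.
\end{enumerate}

\begin{proposition}\label{prop:3conn}
A $3$-connected arrangement that is not graphic is full.
\end{proposition}
\begin{proof}
Every arrangement whose matroid is a whirl is full. This follows by induction on the rank from Lemma \ref{lem:base}(i) and Lemma \ref{lem:operations}(ii), using (M4) and (M5). By (M1) and Lemma \ref{lem:base}, every arrangement with matroid $M^*(K_{3,3})$ or $M^*(K_5)$ is also full.

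Let $M$ be the matroid of the given arrangement. If $M$ has a minor $U_{2,4}$, let $N$ be a largest whirl that is a minor of $M$. Otherwise, by (M2), we can take for $N$ a minor isomorphic to $M^*(K_{3,3})$ or $M^*(K_5)$. Let $M_0,\dots,M_l$ be as in (M3). Performing the corresponding deletions and contractions on our arrangement gives arrangements with these matroids. The one with matroid $M_0$ is full. By (M4), together with Lemma \ref{lem:operations}(i) for a deletion and Lemma \ref{lem:operations}(ii) for a contraction, fullness passes from $M_{i-1}$ to $M_i$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:gt}]
By Propositions \ref{prop:notgt} and \ref{prop:forms}, it suffices to show that a primitive arrangement $E$ is full. We use induction on $\rho$, the case $\rho=1$ being trivial. Let $\rho\ge2$. Direct sums and graphic arrangements with at least two members have network decompositions, so $E$ is connected and not graphic. If $E$ is $3$-connected, we apply Proposition \ref{prop:3conn}.

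Otherwise $E=E_1\sqcup E_2$ with $\#E_1,\#E_2\ge2$ and $\langle E_1\rangle\cap\langle E_2\rangle=kc\ne0$. Both spans have dimension less than $\rho$. By induction and Lemma \ref{lem:operations}(iii), it is enough to show that $E_1\cup c$ and $E_2\cup c$ are primitive.

Suppose that $E_1\cup c=\bigsqcup_eA_e$ is a network decomposition, with $c$ (or its multiple) in the part $A_{e_1}$. Replace this part by $(A_{e_1}\cap E_1)\cup E_2$. We obtain a partition of $E$ in which the new part spans $\langle A_{e_1}\rangle+\langle E_2\rangle$. Consider a relation $b+\sum_ea_e=0$ with $b\in\langle E_2\rangle$ and $a_e\in\langle A_e\rangle$. Then $b\in\langle E_1\rangle\cap\langle E_2\rangle=kc\subset\langle A_{e_1}\rangle$. So the kernel in Definition \ref{def:network} is unchanged, and we have a network decomposition of $E$, which is a contradiction. The same argument applies to $E_2\cup c$.
\end{proof}

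\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm:dense}, and (ii)$\Rightarrow$(iii) is clear. Suppose that the core $E_0$ is not $\{G\}$. The linear projection from $\PP^n$ given by the forms in $\langle E_0\rangle$ is dominant, and it sends solutions for $E$ to solutions for $E_0$. By Theorem \ref{thm:gt} and Lemma \ref{lem:degenerate}, the solutions for $E_0$ are not Zariski dense for any $k'$ and $S'$. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3conn}]
A graphic arrangement has a network decomposition into singletons, so its core is $\{G\}$ and Theorem \ref{thm:dense} applies. If $E$ is not graphic, we combine Proposition \ref{prop:3conn}, Proposition \ref{prop:forms} and Lemma \ref{lem:degenerate}.
\end{proof}

\section{Dense holomorphic maps}\label{sec:analytic}

Finally, let $E=\{G,F_1,\dots,F_r\}$ be an arrangement over $\CC$. The proof of Theorem \ref{thm:dense} carries over to the ring of entire functions.

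\begin{theorem}\label{thm:analytic}
If the core of $(E,G)$ is $\{G\}$, then there is a Zariski dense entire curve $f:\CC\to\PP^n$ such that every $G(f)/F_i(f)$ is entire. In particular, $U(E,G)$ contains a Zariski dense entire curve whenever it is weakly special.
\end{theorem}
\begin{proof}
Let $K$ be a field of meromorphic functions that is finitely generated over $\CC$, and let $Q$ be a nonzero entire function of $\zeta$. As $\lambda$ ranges over a $\mathbb Q$-linearly independent set, the functions $\exp(\lambda\zeta Q(\zeta))$ are algebraically independent over $\CC$. So one of them is a zero-free entire function $t$ that is transcendental over $K$ and satisfies $Q\mid t-1$. Given a nonzero entire function $q$, the induction in Lemma \ref{lem:units} therefore produces zero-free entire functions $w_1,\dots,w_m$ that are algebraically independent over $K$ and satisfy $q\mid w_i-1$ and $w_i-w_j\mid w_i-1$.

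We now use induction on $\#E$, as in Section \ref{sec:dense}. Let $y_{e_0}$ be a Zariski dense meromorphic map to $Y_{e_0}$ such that $1/F(y_{e_0})$ is entire for all $F\in E_{e_0}$. Choose meromorphic maps $y_e$ to the other $Y_e$ such that $y=(y_e)$ is Zariski dense in $\prod_eY_e$, and let $K$ be the field generated by the coordinates of $y$. Choose a nonzero entire function $q$ such that all the $q/\gamma_F$ are entire. With $w$ as above and $z_i=1/(1-w_i)$, the map $(y,z)$ is Zariski dense, and hence so is $f=\Theta(y,z)$. By \eqref{eq:theta} and \eqref{eq:moebius}, every $1/F_i(f)$ is entire. The last assertion follows as in Corollary \ref{cor:campana}.
\end{proof}

By Theorem \ref{thm:gt}, the converse of the first assertion of Theorem \ref{thm:analytic} would follow from the logarithmic Green--Griffiths--Lang conjecture. We do not prove it.

\end{document}
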